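\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Umesh}{\mathcal{U}_h}
\newcommand{\Ph}{\mathcal{S}_h}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[A short proof of the error estimate]{A short proof of the error estimate for approximations of nonlinear uniformly parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turanova's algebraic error estimate between viscosity solutions and $\delta$-viscosity solutions of fully nonlinear uniformly parabolic equations. The proof rests on the elliptic Harnack inequality and the pigeonhole principle. It uses no parabolic regularity theory and no $W^{2,\ep}$ or $W^{3,\ep}$ estimate, and it gives an explicit exponent that is independent of the ellipticity constants.
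\end{abstract}
\maketitle

\section{Introduction}
We study $\delta$-viscosity solutions of
\begin{equation}\label{eq:main}
u_t-F(D^2u)=0\quad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
These are functions that obey the viscosity inequalities for every paraboloid touching them on a whole cylinder of radius $\delta$. The nonlinearity $F$ is a function on the symmetric $n\times n$ matrices, which carry the operator norm. Our assumptions are:
\begin{enumerate}
\item[(F1)] there are $0<\lambda\le\Lambda$ with $\lambda\|Y\|\le F(X+Y)-F(X)\le\Lambda\|Y\|$ for all $X$ and all $Y\ge0$;
\item[(F2)] $F(0)=0$;
\item[(U1)] $\Omega\subset\rr^n$ is open and bounded.
\end{enumerate}
We prove the main theorem of Turanova \cite[Theorems 1.1 and 6.1]{T} in the following form. The full, one-sided statement is in Section \ref{sec:error}.

\begin{thm}\label{thm:intro}
Assume (F1), (F2) and (U1), and let $\eta\in(0,1]$. Let $u$ be a viscosity solution and $u_\delta$ a $\delta$-viscosity solution of \eqref{eq:main}. Suppose that they agree on the parabolic boundary and that their $C^{0,\eta}$ norms are bounded independently of $\delta$. Then, with $C$ independent of $\delta$,
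\begin{equation}\label{eq:alpha}
\|u-u_\delta\|_{L^\infty(\Omega_T)}\le C\delta^\alpha,\qquad\text{where}\quad\alpha=\frac{\eta^2}{360(n+1)}.
\end{equation}
\end{thm}

In \cite{T} the solution $u$ is also assumed to be Lipschitz in $x$, and the exponent is not explicit and depends on $\lambda$ and $\Lambda$. We have not tried to optimize $\alpha$. Our constant $C$ is not explicit, because one step is by compactness.

Caffarelli and Souganidis \cite{CS1,CS2} introduced $\delta$-viscosity solutions and proved the elliptic version of the estimate. The obstacle is that $u$ need not be $C^2$, so it cannot serve as a test function. They overcome it with a $W^{3,\ep}$ estimate, which gives $u$ a quadratic expansion off a small set, and they use the Alexandroff--Bakelman--Pucci (ABP) method to find a contact point outside that set. Turanova carries this out for \eqref{eq:main}. She derives a parabolic $W^{3,\ep}$ estimate from the regularity theory of Wang \cite{W} (see also Daniel \cite{D}), transfers it to sup-convolutions, and combines it with monotone envelopes and a covering argument. In the setting of homogenization, Armstrong and Smart \cite{AS} and Lin and Smart \cite{LS} organize the same strategy around doubling of variables, still relying on the $W^{3,\ep}$ estimate.

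We never estimate the set on which $u$ has a quadratic expansion. Our proof has two parts. The first is a dichotomy for elliptic equations. If a solution touches a function $v$ strictly from below, then on a smaller ball we find either a solution that touches $v$ much more strictly, or one that touches $v$ and is much closer to a quadratic. Iterating this turns qualitative convergence into an algebraic rate. The second part removes the time variable: after doubling variables, we optimize over the two times and are left with an elliptic problem in a small ball. Besides the basic theory of viscosity solutions, we quote only the elliptic Harnack inequality and its corollary, the interior $C^{1,\beta}$ estimate.

Several devices are borrowed. Tilting by linear functions and counting slopes is the idea behind the ABP estimate and Jensen's lemma. The use of translation invariance to gain a derivative, and of the Harnack inequality at contact points, is found in \cite{CS1,CS2,T}. Lemma \ref{lem:compact} is the convergence argument of Barles and Souganidis \cite{BS}. Iterating a compactness statement over scales is in the spirit of Avellaneda and Lin \cite{AL}, and a rigidity property of near-maximizers also drives \cite{AS}. The inequality \eqref{eq:split} comes from the proof of the theorem on sums \cite{CIL}.

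As in \cite{T}, we deduce an error estimate for monotone implicit finite difference schemes. For convex or concave $F$, rates independent of the ellipticity go back to Krylov \cite{K0}. For Isaacs equations, Krylov \cite{K1,K2} obtained algebraic rates by another method, based on approximating equations with $C^{1,1}$ solutions and on $W^{2,\ep}$ estimates. He points out in \cite{K1} that the rates known without convexity are not explicit and may depend on the ellipticity. We do not know of an earlier rate for general $F$ that is free of this dependence.

Section \ref{sec:prelim} contains the definitions and the results that we quote. We prove the elliptic estimate in Section \ref{sec:elliptic} and reduce the parabolic problem to it in Section \ref{sec:key}. Theorem \ref{thm:intro} follows in Section \ref{sec:error}, and schemes are treated in Section \ref{sec:schemes}.

\section{Preliminaries}\label{sec:prelim}
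\subsection{Notation}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $Y_r^-(x,t)=B_r(x)\times(t-r^2,t]$. We use the distance $d((x,t),(y,s))=(|x-y|^2+|t-s|)^{1/2}$ and the norm
\[
\|u\|_{C^{0,\eta}(E)}=\sup_E|u|+\sup_{p\ne q\in E}\frac{|u(p)-u(q)|}{d(p,q)^\eta}.
\]
Functions in $C^{0,\eta}(\Omega_T)$ are extended continuously to $\overline{\Omega_T}$. The distance from $(x,t)\in\overline{\Omega_T}$ to the parabolic boundary $\partial_p\Omega_T=(\Omega\times\{0\})\cup(\partial\Omega\times(0,T))$ is
\[
\rho(x,t)=\min\{\dist(x,\partial\Omega),\sqrt t\}.
\]
A \emph{quadratic} is a polynomial in $x$ of degree at most two. A \emph{paraboloid} is a function $Q(x)+bt$ with $Q$ a quadratic and $b\in\rr$. Positive constants depending only on $n,\lambda,\Lambda$ are called \emph{universal}. Throughout,
\[
m=12(n+1).
\]

\subsection{Viscosity and $\delta$-viscosity solutions}
Solutions, subsolutions and supersolutions are understood in the viscosity sense \cite{CIL}. As in \cite{T}, a test function for \eqref{eq:main} at $(x,t)$ is required to touch only on some $Y_r^-(x,t)$. This gives the usual notion of solution; see \cite[Lemma 1.4]{CKS}.

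\begin{defn}\label{def:delta}
Let $E\subset\overline{\Omega_T}$. A function $v\in C(E)$ is a \emph{$\delta$-supersolution} of \eqref{eq:main} on $E$ if $P_t-F(D^2P)\ge0$ whenever $(x,t)\in E$, $Y^-_\delta(x,t)\subset\Omega_T$, and $P$ is a paraboloid with
\[
P\le v\ \text{ on }E\cap Y_\delta^-(x,t),\qquad P(x,t)=v(x,t).
\]
Reversing both inequalities defines \emph{$\delta$-subsolutions}. A \emph{$\delta$-viscosity solution} is a function that is both.
\end{defn}

For $E=\Omega_T$ this is the definition in \cite{T}. Allowing other sets $E$ lets us treat mesh functions at the same time. We also consider elliptic equations
\begin{equation}\label{eq:ell}
G(D^2w)=0,
\end{equation}
where $G$ satisfies (F1) but not necessarily (F2). A continuous function $v$ is a \emph{$\delta$-supersolution} of \eqref{eq:ell} in a ball $B$ if $G(D^2Q)\le0$ whenever $B_\delta(x)\subset B$ and $Q$ is a quadratic with $Q\le v$ on $B_\delta(x)$ and $Q(x)=v(x)$.

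\subsection{Known results}
\begin{thm}\label{thm:known}
Assume that $G$ satisfies (F1). There are universal constants $C$ and $\beta\in(0,1)$ for which the following statements about \eqref{eq:ell} hold.
\begin{enumerate}[(a)]
\item If $w$ is a continuous subsolution and $v$ a bounded lower semicontinuous supersolution on a closed ball, and $w\le v$ on its boundary, then $w\le v$ in the ball. The Dirichlet problem in a ball with continuous data has a solution that is continuous up to the boundary. Solutions are stable under locally uniform convergence of $w$ and $G$.
\item If $w_1\ge w_2$ are solutions in $B_{2r}(z)$, then $w_1-w_2\le C(w_1-w_2)(z)$ in $B_r(z)$.
\item If $w$ is a solution in $B_1$, then $\|w\|_{C^{1,\beta}(\bar B_{1/2})}\le C(\sup_{B_1}|w|+|G(0)|)$.
\end{enumerate}
\end{thm}

For (a) see \cite[Sections 3, 4, 5.C and 6]{CIL}. Part (b) is the Krylov--Safonov Harnack inequality \cite[Theorems 4.3 and 5.3]{CC}, and (c) is \cite[Corollary 5.7]{CC}.

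By (F1) we have $G(2\mu I)=0$ for some $\mu$ with $2\lambda|\mu|\le|G(0)|\le2\Lambda|\mu|$. For a solution $w\in C(\bar B_r)$, comparison gives $|w-\mu(|x|^2-r^2)|\le\sup_{\partial B_r}|w|$. Hence
\begin{equation}\label{eq:sup}
\sup_{B_r}|w|\le\sup_{\partial B_r}|w|+Cr^2|G(0)|\qquad\text{and}\qquad r^2|G(0)|\le C\sup_{B_r}|w|.
\end{equation}

\section{The elliptic estimate}\label{sec:elliptic}
In this section $G$ satisfies (F1), all solutions refer to \eqref{eq:ell}, and $c,C$ denote universal constants.

\begin{prop}\label{prop:ell}
Assume $|G(0)|\le1$. Let $v\in C(\bar B_1)$ be a $\delta$-supersolution in $B_1$ such that $|v|\le1$ and $v-|x|^2$ is concave. If $w\in C(\bar B_1)$ is a subsolution with $w\le v$ on $\partial B_1$, then
\[
w(0)\le v(0)+C\delta^{1/m}.
\]
\end{prop}

\subsection{Outline}
We keep track of all the ways in which a solution can touch $v$ from below.

\begin{defn}
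A triple $(r,\kappa,\omega)$ with $0<\kappa\le\omega$ is a \emph{contact} of $v\in C(\bar B_1)$ if there are a ball $B_r(z)\subset B_1$, a solution $w\in C(\bar B_r(z))$ and a quadratic $Q$ such that $v(z)=w(z)$ and
\[
v\ge w+\kappa|x-z|^2,\qquad|w-Q|\le\omega r^2\qquad\text{in }B_r(z).
\]
The \emph{weight} of the contact is $r\kappa^m\omega^{-2}$.
\end{defn}

Thus $\kappa$ measures how strictly $w$ touches $v$, and $\omega$ measures how far $w$ is from being an admissible test function. We show that a failure of comparison produces a contact (Lemma \ref{lem:gap}), and that a contact with $r\gg\delta$ can be traded for one of twice the weight (Lemmas \ref{lem:compact} and \ref{lem:double}). Semiconcavity bounds each weight by $Cr$, so no weight can exceed $C\delta$.

\subsection{Proof of Proposition \ref{prop:ell}}
In the following three lemmas $v\in C(\bar B_1)$, and no bound on $G(0)$ is assumed.

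\begin{lem}\label{lem:gap}
Let $B_r(z)\subset B_1$ and $0<\kappa\le\omega$. Suppose that a solution $w\in C(\bar B_r(z))$ and a quadratic $Q$ satisfy
\[
w\le v\ \text{ on }\partial B_r(z),\qquad w(z)\ge v(z)+\kappa r^2,\qquad|w-Q|\le\omega r^2\ \text{ in }B_r(z).
\]
Then $v$ has a contact of weight at least $8^{-m}r\kappa^m\omega^{-2}$.
\end{lem}

\begin{lem}\label{lem:compact}
For each $A\ge1$ there is $J=J(A,n,\lambda,\Lambda)$ such that, if $v$ is a $\delta$-supersolution, then every contact of $v$ with $r\ge J\delta$ satisfies $\omega\ge A\kappa$.
\end{lem}

\begin{lem}\label{lem:double}
There is a universal $A\ge1$ such that, if $v$ has a contact with $\omega\ge A\kappa$, then $v$ has another contact of at least twice the weight.
\end{lem}

We first deduce the proposition and then prove the lemmas.

\begin{proof}[Proof of Proposition \ref{prop:ell}]
Consider any contact $(r,\kappa,\omega)$. Since $v-|x|^2$ is concave, the solution in the definition of the contact is touched from above at $z$ by a quadratic with Hessian $2(1-\kappa)I$. So $G(2(1-\kappa)I)\ge0$, which gives $\kappa\le1+1/(2\lambda)$. As $\kappa\le\omega$, the weight is at most $r\kappa^{m-2}\le Cr$.

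Take $A$ from Lemma \ref{lem:double} and then $J$ from Lemma \ref{lem:compact}. As long as $r\ge J\delta$, we may pass to a contact of at least twice the weight. Weights are bounded, so after finitely many steps we reach a contact with $r<J\delta$. Hence every contact has weight at most $C\delta$.

By comparison we may assume that $w$ is the solution equal to $v$ on $\partial B_1$. Then $|w|\le C$ by \eqref{eq:sup}. If $\kappa=w(0)-v(0)$ is positive, Lemma \ref{lem:gap} with $r=1$, $Q=0$ and $\omega=C$ gives a contact of weight at least $c\kappa^m$. Therefore $\kappa^m\le C\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $\phi(x)=-\frac12\kappa r(r^2-|x-z|^2)^{1/2}$. The function $w+\phi-v$ is positive at $z$ and nonpositive on $\partial B_r(z)$, so it attains its maximum at an interior point $z'$. Write $|z'-z|=(1-\tau)r$ with $\tau\in(0,1]$. In $B_{\tau r}(z')$ we have $r^2-|x-z|^2\le4\tau r^2$, and so
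\[
D^2\phi\ge\frac{\kappa r}{2(r^2-|x-z|^2)^{1/2}}\,I\ge\frac{\kappa}{4\sqrt\tau}\,I.
\]
Thus, for some affine $\ell$, we have $v\ge w+\ell+\frac{\kappa}{8\sqrt\tau}|x-z'|^2$ in $B_{\tau r}(z')$, with equality at $z'$. So $(\tau r,\kappa/(8\sqrt\tau),\omega/\tau^2)$ is a contact. Its weight is $8^{-m}\tau^{5-m/2}r\kappa^m\omega^{-2}$, and $\tau^{5-m/2}\ge1$.
\end{proof}

For the other two lemmas we normalize the given contact. Replace $v$ by $(v-Q)(z+rx)/(\kappa r^2)$ on $\bar B_1$, do the same to $w$, and replace $G(X)$ by $\kappa^{-1}G(\kappa X+D^2Q)$. This preserves (F1) and turns $\delta$ into $\delta/r$. Each contact $(r',\kappa',\omega')$ of the new function gives the contact $(rr',\kappa\kappa',\kappa\omega')$ of the old one, so ratios of weights are unchanged. Writing $\omega$ for the old ratio $\omega/\kappa$, we arrive at the contact $(1,1,\omega)$:
\begin{equation}\label{eq:norm}
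v(0)=w(0),\qquad v\ge w+|x|^2\quad\text{and}\quad|w|\le\omega\quad\text{in }B_1.
\end{equation}
By \eqref{eq:sup} and Theorem \ref{thm:known}(c),
\begin{equation}\label{eq:c1}
|G(0)|+\|w\|_{C^{1,\beta}(\bar B_{1/2})}\le C\omega.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
If the lemma fails, there are operators $G_j$, solutions $w_j$ and $\delta_j$-supersolutions $v_j$ with $\delta_j\to0$ that satisfy \eqref{eq:norm} with $\omega=A$. These properties survive if we replace $v_j$ by $\min\{v_j,w_j+1\}$, so we may assume that the $v_j$ are uniformly bounded. By (F1) and \eqref{eq:c1}, along a subsequence $G_j\to G$ locally uniformly and $w_j\to w$ uniformly in $B_{1/2}$, where $G(D^2w)=0$. The lower semicontinuous function $v(x)=\liminf_{j\to\infty,\,y\to x}v_j(y)$ satisfies $v(0)\le w(0)$ and $v\ge w+|x|^2$ in $B_{1/2}$.

Suppose that $Q$ is a quadratic and $v-Q$ has a strict local minimum at $x$. Along a subsequence, $v_j-Q$ attains its minimum over a fixed small closed ball about $x$ at points $x_j\to x$. That ball contains $B_{\delta_j}(x_j)$ for large $j$. Hence $G_j(D^2Q)\le0$, and so $G(D^2Q)\le0$. Thus $v$ is a supersolution. Comparison in $B_{1/4}$ gives $w(0)+\frac1{16}\le v(0)$, a contradiction.
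\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:double}]
Let $\theta\in(0,1/64)$ be a small number, to be fixed at the end. The constants $c,C$ will not depend on it. Set
\[
K=\theta^{-5/m},\qquad A=\theta^{-2/\beta}.
\]
Assume \eqref{eq:norm} with $\omega\ge A$, so that $\omega^{-1}\le\omega^{-\beta}\le\theta^2$. Suppose, for a contradiction, that every contact has weight less than $2\omega^{-2}$.

\smallskip
\emph{Step 1: many translates of $w$ touch $v$ in one small ball.}
For $\xi=(p,e)\in\bar B_{c_0}\times\bar B_{c_0}$ consider the solution
\[
w_\xi(x)=w(x+e/\omega)+p\cdot x.
\]
By \eqref{eq:c1} we can fix a universal $c_0\le1/4$ so that $|w_\xi-w|\le1/256$ on $\bar B_{1/4}$. On this ball the function $v-w_\xi-\frac12|x|^2$ is at least $\frac12|x|^2-1/256$, and at the origin it is at most $1/256$. So its minimum $\mu_\xi$ over $\bar B_{1/4}$ satisfies $|\mu_\xi|\le1$ and is attained only in $\bar B_{1/8}$.

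Cover $\bar B_{1/8}$ by $C\theta^{-n}$ balls $\bar B_\theta(y)$ with $y\in\bar B_{1/8}$. By the pigeonhole principle, for one of these balls the compact set
\[
Z=\{\xi:\text{ the minimum is attained at some point }x_\xi\in\bar B_\theta(y)\}\subset\rr^{2n}
\]
has measure $|Z|\ge c\theta^n$. For $\xi\in Z$, the solution $W_\xi=w_\xi+\mu_\xi+y\cdot x-\frac12|y|^2$ satisfies
\begin{equation}\label{eq:touch}
v\ge W_\xi+\tfrac12|x-y|^2\quad\text{in }\bar B_{1/4},\quad\text{with equality at }x_\xi.
\end{equation}

\emph{Step 2: these translates are close to each other.}
Let $\xi,\xi'\in Z$, and let $U$ be the solution in $B_{8\theta}(x_\xi)\subset B_{1/4}$ with boundary values $\max\{W_\xi,W_{\xi'}\}$. Then $U\le v$ on the boundary, $U\ge\max\{W_\xi,W_{\xi'}\}$ inside, and $|U|\le C\omega$ by \eqref{eq:sup} and \eqref{eq:c1}. Put $k=(U-v)(x_\xi)/(8\theta)^2$. Since $v\ge-\omega$, we have $k\le C\theta^{-2}\omega$. If $k>0$, Lemma \ref{lem:gap} applies to $U$ with $Q=0$ and parameters $(8\theta,k,C\theta^{-2}\omega)$. It gives a contact of weight at least $c\theta^5k^m\omega^{-2}$. Our assumption on the weights therefore forces $k\le CK$.

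By \eqref{eq:touch} it follows that $(U-W_\xi)(x_\xi)\le CK\theta^2$. The Harnack inequality, Theorem \ref{thm:known}(b), yields
\[
W_{\xi'}-W_\xi\le U-W_\xi\le CK\theta^2\quad\text{in }B_{4\theta}(x_\xi)\supset B_{3\theta}(y).
\]
Exchanging $\xi$ and $\xi'$, we get $|W_\xi-W_{\xi'}|\le CK\theta^2$ in $B_{3\theta}(y)$. In this ball \eqref{eq:c1} also gives
\[
|w(x+e/\omega)-w(x)-\omega^{-1}e\cdot Dw(x)|\le C\omega^{-\beta}\le C\theta^2.
\]
We conclude that
\begin{equation}\label{eq:osc}
\osc_{x\in B_{3\theta}(y)}\big[(p-p')\cdot x+\omega^{-1}(e-e')\cdot Dw(x)\big]\le CK\theta^2\qquad\text{for all }(p,e),(p',e')\in Z.
\end{equation}

\emph{Step 3: $w$ is close to a quadratic near $y$.}
Let $H$ be the image of $Z$ under $(p,e)\mapsto e$. Taking $e=e'$ in \eqref{eq:osc} shows that each slice $\{p:(p,e)\in Z\}$ has diameter at most $CK\theta$. By Fubini's theorem $c\theta^n\le C(K\theta)^n|H|$, so $|H|\ge cK^{-n}$. Since $H\subset B_1$, the width of $H$ in every direction is at least $cK^{-n}$. Equivalently, the convex hull of $H-H$ contains $\bar B_{cK^{-n}}$.

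By \eqref{eq:osc}, for each $e\in H-H$ the function $\omega^{-1}e\cdot Dw$ is within $CK\theta^2$ of an affine function on $B_{3\theta}(y)$. This property passes to convex combinations, so it holds for the coordinate vectors multiplied by $cK^{-n}$. Thus there are a vector $q$ and a matrix $X$ with
\[
|Dw(x)-q-X(x-y)|\le CK^{n+1}\theta^2\omega\quad\text{in }B_{3\theta}(y).
\]
Integrating along segments from $y$, we find that $w$ is within $CK^{n+1}\theta^3\omega$ of a quadratic on $B_{3\theta}(y)$.

\smallskip
\emph{Step 4: a heavier contact.}
Take any $\xi=(p,e)\in Z$. By \eqref{eq:touch} there is an affine $\ell$ with
\[
v\ge w(\cdot+e/\omega)+\ell+\tfrac12|x-x_\xi|^2\quad\text{in }B_\theta(x_\xi),\quad\text{with equality at }x_\xi.
\]
Since $B_\theta(x_\xi+e/\omega)\subset B_{3\theta}(y)$ and $\theta\omega\ge1$, Step 3 shows that $(\theta,\frac12,CK^{n+1}\theta\omega)$ is a contact. Its weight is
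\[
c\,\theta^{-1}K^{-2(n+1)}\omega^{-2}=c\,\theta^{-1/6}\omega^{-2}.
\]
For a small universal $\theta$ this exceeds $2\omega^{-2}$, which is the desired contradiction.
\end{proof}

\section{A key estimate between subsolutions and $\delta$-supersolutions}\label{sec:key}
\begin{prop}\label{prop:key}
Assume (F1), (F2) and (U1), and let $\eta\in(0,1]$ and $M>0$. There are constants $\ep_0\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda,M$ and $\diam\Omega$, such that the following holds for $0<\ep\le\ep_0$ and $\delta=\ep^{30m/\eta}$.

Let $u$ be a subsolution of \eqref{eq:main} with $\|u\|_{C^{0,\eta}(\Omega_T)}\le M$. Let $v$ be a $\delta$-supersolution of \eqref{eq:main} on a nonempty compact set $E\subset\bar\Omega\times[0,T)$, with $|v|\le M$. If $\sigma\ge0$ and $u-v\le\sigma$ on $E\cap\{\rho\le\ep\}$, then
\[
u-v\le\sigma+C\ep^\eta\quad\text{on }E.
\]
\end{prop}

\subsection{Outline}
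We double the variables and suppose that the maximum lies far from the parabolic boundary. We then split the penalization in time into a function of $t$ and a function of $s$, and optimize over $t$ and $s$ separately. As $x$ ranges over a very small ball the optimal times barely move, so both time derivatives stay close to one constant $a$. This yields a subsolution and a $\delta$-supersolution of equations close to $F(D^2w)=a$, and they contradict Proposition \ref{prop:ell}.

\subsection{Proof of Proposition \ref{prop:key}}
Here $C$ has the dependence given in the statement, and $\ep$ is as small as these data require. We may assume $0\in\Omega$. Choose $T'\in(0,T)$ with $E\subset\bar\Omega\times[0,T']$, and set
\[
L=\ep^{-5},\qquad R=\ep^{14/\eta},\qquad\text{so that}\quad\delta\le R\le R^\eta=\ep^{14}.
\]

\emph{Step 1: doubling the variables.}
For $(x,t)\in\bar\Omega\times[0,T']$ and $(y,s)\in E$ let
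\[
\Psi(x,t,y,s)=u(x,t)-v(y,s)-L|x-y|^2-L(t-s)^2+2\ep|x|^2.
\]
Let $\Psi_0$ be its maximum, attained at $(x_0,t_0,y_0,s_0)$. Then $\Psi_0\ge\max_E(u-v)\ge-2M$. Consequently, wherever $\Psi\ge\Psi_0-1$ we have
\begin{equation}\label{eq:close}
L|x-y|^2+L(t-s)^2\le C\qquad\text{and}\qquad d((x,t),(y,s))\le C\ep^{5/4}\le\ep/2.
\end{equation}
If $\rho(y_0,s_0)\le\ep$, then $\Psi_0\le\sigma+M\ep^\eta+C\ep$ and we are done. We suppose that $\rho(y_0,s_0)>\ep$ and derive a contradiction. By \eqref{eq:close}, the closure of $B=B_R(x_0)$ then lies in $\Omega$.

\smallskip
\emph{Step 2: removing the time variables.}
Let $a=2L(t_0-s_0)$, so that $|a|\le CL$, and put
\[
\varphi(t)=L(t_0-s_0)^2+a(t-t_0)+3L(t-t_0)^2,\qquad\psi(s)=a(s-s_0)-3L(s-s_0)^2.
\]
Expanding $(t-s)^2$ about $(t_0,s_0)$ gives
\begin{equation}\label{eq:split}
\varphi(t)-\psi(s)\ge L(t-s)^2+L(t-t_0)^2+L(s-s_0)^2,
\end{equation}
with equality at $(t_0,s_0)$. Define continuous functions on $\bar B$ by
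\[
\hat u(x)=\max_{t\in[0,T']}\{u(x,t)-\varphi(t)\},\qquad\hat v(x)=\min_{(y,s)\in E}\{v(y,s)+L|x-y|^2-\psi(s)\}.
\]
The function $\hat v-L|x|^2$ is concave, being a minimum of affine functions.

Fix $x\in\bar B$, and let $t$ and $(y,s)$ be optimal in these definitions. Using $t_0$ and $(y_0,s_0)$ as competitors, and then \eqref{eq:split}, we get
\begin{equation}\label{eq:chain}
\Psi(x,t_0,y_0,s_0)\le\hat u(x)-\hat v(x)+2\ep|x|^2\le\Psi(x,t,y,s)-L(t-t_0)^2-L(s-s_0)^2.
\end{equation}
In particular,
\begin{equation}\label{eq:max}
\hat u-\hat v+2\ep|x|^2\le\Psi_0\quad\text{on }\bar B,\quad\text{with equality at }x_0.
\end{equation}
The left side of \eqref{eq:chain} is at least $\Psi_0-MR^\eta-CLR\ge\Psi_0-CL\ep^{14}$. Hence \eqref{eq:close} holds at $(x,t,y,s)$, and
\[
|t-t_0|+|s-s_0|\le C\ep^7.
\]
This has three consequences. First, $|\psi(s)|\le C$, and so $|\hat v|\le C_0$ on $\bar B$ for a constant $1\le C_0\le C$. Second, $(x,t)$ and $(y,s)$ lie within distance $C\ep^{5/4}$ of $(y_0,s_0)$, so $\rho\ge\ep/2\ge\delta$ at both points. Thus $(x,t)\in\Omega_T$ and $Y_\delta^-(y,s)\subset\Omega_T$. Third, since $CL\ep^7\le\lambda\ep$,
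\begin{equation}\label{eq:slopes}
\varphi'(t)\ge a-\lambda\ep\qquad\text{and}\qquad\psi'\le b:=a+\lambda\ep\quad\text{on }[s-\delta^2,s].
\end{equation}

\emph{Step 3: the elliptic equations.}
Suppose that a smooth function $\phi$ touches $\hat u$ from above at $x\in B$, and let $t$ be optimal for $x$. Then $\phi+\varphi$ touches $u$ from above at $(x,t)$, so $F(D^2\phi(x))\ge\varphi'(t)$. By \eqref{eq:slopes}, $\hat u$ is a subsolution of $F(D^2\hat u)=a-\lambda\ep$ in $B$.

Next, suppose that a quadratic $Q$ satisfies $Q\le\hat v$ on $B_\delta(x)\subset B$ and $Q(x)=\hat v(x)$. Let $(y,s)$ be optimal for $x$. For $(y',s')\in E\cap Y^-_\delta(y,s)$, the definition of $\hat v(y'+x-y)$ and \eqref{eq:slopes} give
\[
v(y',s')\ge Q(y'+x-y)-L|x-y|^2+\psi(s)+b(s'-s),
\]
with equality at $(y,s)$. The right side is a paraboloid in $(y',s')$, so $F(D^2Q)\le b$. Thus $\hat v$ is a $\delta$-supersolution of $F(D^2\hat v)-b=0$ in $B$.

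\smallskip
\emph{Step 4: conclusion.}
Let
\[
w=\hat u+2\ep|x|^2-\Psi_0+\ep(R^2-|x-x_0|^2).
\]
We have added to $\hat u$ a quadratic with Hessian $2\ep I$, so by (F1) $w$ is a subsolution of $F(D^2w)-b=0$. By \eqref{eq:max}, $w\le\hat v$ on $\partial B$ and $w(x_0)=\hat v(x_0)+\ep R^2$. We apply Proposition \ref{prop:ell}, with $\delta/R$ in place of $\delta$, to
\[
C_0^{-1}w(x_0+Rx),\qquad C_0^{-1}\hat v(x_0+Rx),\qquad G(X)=C_0^{-1}R^2\big(F(C_0R^{-2}X)-b\big).
\]
Its hypotheses hold because $|\hat v|\le C_0$, $LR^2\le1$ and $|b|R^2\le1$. We obtain $\ep R^2\le C(\delta/R)^{1/m}$. Since $\eta\le1$ and $m\ge24$, this means that
\[
1\le C\ep^{(2-14/m)/\eta-1}\le C\ep^{5/12},
\]
which is false for small $\ep$. \qed

\section{Error estimate}\label{sec:error}
The following theorem contains Theorem \ref{thm:intro} and \cite[Theorem 6.1]{T}.

\begin{thm}\label{thm:main}
Assume (F1), (F2) and (U1). Let $\eta\in(0,1]$ and $\delta>0$, and let $\alpha$ be as in \eqref{eq:alpha}. Let $u$ be a subsolution (resp.\ supersolution) and $v_\delta$ a $\delta$-supersolution (resp.\ $\delta$-subsolution) of \eqref{eq:main} in $\Omega_T$, both of $C^{0,\eta}(\Omega_T)$ norm at most $M$. If $u\le v_\delta$ (resp.\ $v_\delta\le u$) on $\partial_p\Omega_T$, then
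\[
\sup_{\Omega_T}(u-v_\delta)\le C\delta^\alpha\qquad\Big(\text{resp. }\sup_{\Omega_T}(v_\delta-u)\le C\delta^\alpha\Big),
\]
where $C$ depends only on $n,\lambda,\Lambda,M$ and $\diam\Omega$.
\end{thm}

\begin{proof}
The second case follows from the first, applied to $-u$, $-v_\delta$ and $-F(-X)$. For the first, set $\ep=\delta^{\eta/(30m)}$, so that $\ep^\eta=\delta^\alpha$. If $\ep>\ep_0$, then $u-v_\delta\le2M\le2M\ep_0^{-1}\delta^\alpha$. If $\ep\le\ep_0$, we use that the boundary condition gives $u-v_\delta\le2M\rho^\eta$. We apply Proposition \ref{prop:key} with $E=\bar\Omega\times[0,T']$ and $\sigma=2M\ep^\eta$, and let $T'\uparrow T$.
\end{proof}

\section{Error estimate for approximation schemes}\label{sec:schemes}
Let $\Umesh=\Omega_T\cap(h\zz^n\times h^2\zz)$. Fix $N>\sqrt n$, and split $\Umesh$ into $\Umesh^i=\Umesh\cap\{\rho\ge Nh\}$ and $\Umesh^b=\Umesh\setminus\Umesh^i$. Consider an implicit scheme
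\[
\Ph[v](x,t)=\frac{v(x,t)-v(x,t-h^2)}{h^2}-\mathcal F_h\bigg(\Big(\frac{v(x+y,t)+v(x-y,t)-2v(x,t)}{|y|^2}\Big)_{y}\bigg),
\]
where $y$ ranges over the points of $h\zz^n$ with $0<|y|<Nh$. We need the following weak forms of monotonicity and consistency:
\begin{enumerate}
\item[(S1)] $\mathcal F_h$ is nondecreasing in each argument;
\item[(S2)] $|\Ph[P]-P_t+F(D^2P)|\le K_0h$ for every paraboloid $P$.
\end{enumerate}
The next result is the counterpart of \cite[Theorem 1.2]{T}. We take $N>\sqrt n$ so that $\Umesh^b$ detects every part of $\partial\Omega$. The function $\mathcal F_h$ need not depend on all of its arguments.

\begin{thm}
Assume (F1), (F2), (U1), (S1) and (S2), and let $h\in(0,1]$. Let $u$ be a solution of \eqref{eq:main}, and let $\Ph[v_h]=0$ on $\Umesh^i$ and $v_h=u$ on $\Umesh^b$. If $\|u\|_{C^{0,\eta}(\Omega_T)}\le M$ and $\|v_h\|_{C^{0,\eta}(\Umesh)}\le M$, then
\[
|u-v_h|\le Ch^\alpha\quad\text{on }\Umesh,
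\]
where $\alpha$ is as in \eqref{eq:alpha} and $C$ depends only on $n,\lambda,\Lambda,M,N,K_0,T$ and $\diam\Omega$.
\end{thm}

\begin{proof}
By symmetry it suffices to bound $u-v_h$ from above. Let $\delta=Nh$ and $v=v_h+K_0ht$. Suppose that a paraboloid $P$ touches $v$ from below at $(x,t)$ as in Definition \ref{def:delta}, with $E=\Umesh$. Then $(x,t)\in\Umesh^i$ and its stencil lies in $Y_\delta^-(x,t)$. So (S1) gives $\Ph[P](x,t)\ge\Ph[v](x,t)=K_0h$, and (S2) gives $P_t-F(D^2P)\ge0$. Thus $v$ is a $\delta$-supersolution on $\Umesh$.

Every $(x,t)\in\Umesh^i$ lies within distance $\rho(x,t)$ of a point of $\Umesh^b$. If $\rho(x,t)=\sqrt t$, take $(x,h^2)$. Otherwise, move from $x$ toward a nearest point of $\partial\Omega$, stop at distance $Nh/2$ from it, and pass to a nearest point of $h\zz^n$, which is less than $Nh/2$ away. Hence $u-v\le2M\rho^\eta$ on $\Umesh$. We conclude as in the proof of Theorem \ref{thm:main}, using Proposition \ref{prop:key} with $E=\Umesh$ and with $M+K_0T$ in place of $M$.
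\end{proof}

\end{document}
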